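# Prime subspaces of the space of rapidly decreasing sequences

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a closed subspace of the space $s$ of rapidly decreasing sequences which is isomorphic to each of its infinite-dimensional complemented subspaces. Thus $\omega=\mathbb C^{\mathbb N}$ is not the only prime nuclear Fréchet space. As a consequence of the same construction, we solve the Schroeder–Bernstein problem for nuclear Fréchet spaces: two closed subspaces of $s$ can be isomorphic to complemented subspaces of each other, and have isomorphic squares, without being isomorphic.

## 1. Introduction

An infinite-dimensional Fréchet space $E$ is *prime* if all its infinite-dimensional complemented subspaces are isomorphic to $E$. It is *primary* if in every decomposition $E=F\oplus G$ one of the summands is isomorphic to $E$. We consider two problems.

(A) Is $\omega$ the only prime, or even the only primary, nuclear Fréchet space?

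(B) Are two nuclear Fréchet spaces isomorphic if each is isomorphic to a complemented subspace of the other?

Both answers are negative, already for closed subspaces of $s$ (Corollaries 5 and 16).

For Banach spaces the corresponding questions are classical. Pełczyński [11] proved that $c_0$ and $\ell_p$, $1\le p<\infty$, are prime. Gowers [7] solved the Schroeder–Bernstein problem. Gowers and Maurey [8] constructed a prime space with only trivial decompositions, and a space isomorphic to its subspaces of codimension two but not to its hyperplanes. Their methods do not apply to nuclear spaces, which contain no infinite-dimensional Banach space.

In the nuclear setting the known results point the other way. A Fréchet space without a continuous norm contains a complemented copy of $\omega$ [1], so it is prime only if it is isomorphic to $\omega$. Díaz [4] showed that a Fréchet–Schwartz space with a continuous norm and a finite-dimensional decomposition is never primary. By the theorem of Dronov and Kaplitskii [5] (see also [13]), every complemented subspace of $s$ has a basis and is therefore a power series space. In that class there are no primary spaces, and the diametral dimension gives a positive answer to (B). To our knowledge, no non-normable prime Fréchet space other than $\omega$ was known, and (B) was open.

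We use an embedding theorem of Ciaś [2]. He extends a Hilbert norm from a subspace to a larger space by combining a projection onto the subspace with a norm on the quotient [2, Lemma 11]. He deduces that every dominating Hilbert norm on a nuclear Fréchet space is the $\ell_2$-norm of some embedding into $s$. We iterate a filtered extension formula which resembles his, but in which the projection depends on the index of the norm (Lemma 7). This makes the space rigid while keeping a shift of $\ell_2$ continuous on it. His embedding theorem then carries the space into $s$, with the shift still an $\ell_2$-isometry.

Several other ideas are borrowed. Making every operator a function of a shift modulo an ideal is the scheme of Gowers and Maurey [8], and it goes back to Corner's work on endomorphism rings [3]. Finite-dimensional blocks whose norms cannot be diagonalized simultaneously were introduced by Mityagin and Zobin [10]. Related devices occur in the spaces without the bounded approximation property of Dubinsky [6] and Vogt [12].

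## 2. Preliminaries

All spaces are complex, $\mathbb N=\{1,2,\dots\}$, and $L(E)$ is the algebra of continuous linear operators on $E$. For unexplained notions see [9]. An operator is *compact* if it maps some neighbourhood of zero onto a relatively compact set. A space has the *bounded approximation property* if its identity is the pointwise limit of an equicontinuous net of finite rank operators.

**Definition 1.** Let $(|\cdot|_k)$ be a fundamental sequence of seminorms of a Fréchet space $E$. A continuous norm $\|\cdot\|$ on $E$ is *dominating* if for every $k$ there are $l$ and $C$ with $|x|_k^2\le C\|x\|\,|x|_l$ for all $x\in E$.

**Theorem 2** (Ciaś [2, Theorem 14]). *If $E$ is a nuclear Fréchet space with a dominating Hilbert norm $\|\cdot\|$, then there is a topological embedding $j\colon E\to s$ such that $\|jx\|_{\ell_2}=\|x\|$ for all $x\in E$.*

We shall use the following elementary fact.

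**(P)** If $\alpha,\beta$ are seminorms on a finite-dimensional space and $\alpha$ vanishes wherever $\beta$ does, then $\alpha\le K\beta$ for some constant $K$.

Let $R=\mathbb C[z,z^{-1}]$. A *based module* is a free $R$-module with a fixed finite basis, whose members are called *generators*. The *monomials* $z^je$, with $j\in\mathbb Z$ and $e$ a generator, form a vector space basis. The *length* $\ell(x)$ is the largest $|j|$ occurring in the expansion of $x$, and $\ell(0)=0$.

**Definition 3.** A *degree* on an $R$-module $X$ is a function $\mu\colon X\to[-\infty,\infty]$ with finitely many values, equal to $-\infty$ exactly at $0$, such that
$$\mu(ax)\le\mu(x),\qquad \mu(x+y)\le\max\{\mu(x),\mu(y)\}\qquad(a\in R,\ x,y\in X).$$
Degrees $\mu_1,\dots,\mu_n$ form a *system of slope* $\gamma>0$ if $\mu_{k+1}\ge\mu_k+\gamma$ for all $k<n$.

## 3. Prime subspaces of $s$

The following theorem is the main result.

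**Theorem 4.** *For every $m\in\mathbb N$ there is an infinite-dimensional closed subspace $E$ of $s$ with the following properties:*

1. *some $S\in L(E)$ preserves the $\ell_2$-norm and maps $E$ isomorphically onto a closed subspace of codimension $m$;*
2. *there is a unital homomorphism $\sigma$ of $L(E)$ onto $R$ which vanishes on compact operators and satisfies $\sigma(S)=z$;*
3. *every projection in $L(E)$ has finite-dimensional range or finite-dimensional kernel;*
4. *$E$ fails the bounded approximation property.*

The case $m=1$ solves Problem (A).

**Corollary 5.** *The space $s$ has a prime closed subspace. This subspace is not isomorphic to $\omega$.*

**Proof.** Take $m=1$. By (3), an infinite-dimensional complemented subspace of $E$ has some finite codimension $j$. So does $S^jE\cong E$, and closed subspaces of equal finite codimension are isomorphic. Finally, $E$ has a continuous norm and $\omega$ does not. □

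**Remark 6.** By the theorem of Díaz, such a space cannot have a finite-dimensional decomposition, which agrees with (4). We do not claim that the kernel of $\sigma$ consists of compact operators.

We turn to the proof of Theorem 4. It begins with a filtered extension formula resembling that of [2].

**Lemma 7.** *Let $(\mu_k)_{k\le n}$ and $(\nu_k)_{k\le n}$ be systems of slope $\gamma$ on modules $X$ and $Y$. Let $\iota\colon Y\to X$ be $R$-linear, let $1\le b<n$, and assume that $\nu_{b+1}(y)\ge\mu_b(\iota y)+\gamma$ for $y\in Y$. In $X\oplus Y$ put $u(y)=(0,y)$ and $v(y)=\iota y-u(y)$. Then*
$$\mu_k(x+u(y))=\max\{\mu_k(x),\nu_k(y)\}\quad(k\le b),$$
$$\mu_k(x+v(y))=\max\{\mu_k(x),\nu_k(y)\}\quad(k>b)$$
*defines a system of slope $\gamma$ on $X\oplus Y$ which extends the given one.*

**Proof.** Both $u(Y)$ and $v(Y)$ are complements of $X$, so the formulas define degrees. Only the slope at $k=b$ needs checking:
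$$\mu_b(x+v(y))=\max\{\mu_b(x+\iota y),\nu_b(y)\}\le\max\{\mu_{b+1}(x),\nu_{b+1}(y)\}-\gamma.\qquad\square$$

We now construct based modules $X_1\subset X_2\subset\cdots$, keeping all earlier generators. At stage $n$ the module $X_n$ receives a new system $\mu_1,\dots,\mu_n$, and each of its generators receives a number called its *life*. We suppress the dependence of both on $n$.

Let $X_1$ have generators $e_1,\dots,e_m$ of life $1$, with $\mu_1(x)=1$ for $x\ne0$. Suppose that $n\ge2$ and that $X_{n-1}$ is given.

*Step 1.* Put $\mu_k(x)=k$ for $0\ne x\in X_{n-1}$. Consider all vectors $e$, $e+e'$ and $e+ze'$, where $e\neq e'$ are generators of $X_{n-1}$. List all pairs consisting of such a vector and a number in $\{1,\dots,n-1\}$ as $(x_i,c_i)$, $i=1,\dots,M$, with $c_1\le\dots\le c_M$. Put $\eta=1/(M+1)$ and $\gamma=\eta/(n+1)$.

For each $i$ apply Lemma 7 with $Y=R$, $\iota a=ax_i$, $b=c_i$ and, for $a\neq0$,
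$$\nu_k(a)=-i+k\gamma\quad(k\le c_i),\qquad \nu_k(a)=c_i+i\eta+k\gamma\quad(k>c_i).$$
Call the new generator $w_i=u(1)$. Explicitly, for $x\in X_{n-1}$, the degree $\mu_k(x+\sum a_jw_j)$ is the largest of the numbers
$$
\begin{array}{ll}
k&\text{if } x+\sum_{c_j<k}a_jx_j\ne0,\\[2pt]
-j+k\gamma&\text{if } a_j\ne0\text{ and } c_j\ge k,\\[2pt]
c_j+j\eta+k\gamma&\text{if } a_j\ne0\text{ and } c_j<k.
\end{array}\tag{1}
$$
All generators present so far get life $n$.

*Step 2.* There are two *zones* $[h,h')$: the lower zone $[-M-1,0)$ and the upper zone $[0,\infty)$. In each of them put $h_r=h+r/n$. First for the lower zone and then for the upper one, do the following for $r=n-1,n-2,\dots,2$.

Let $\gamma_r\le1/n$ be a slope of the system built so far, and let
$$Y=\{y:\mu_{r+1}(y)<h'\}.$$
By Lemma 8(i) below, $Y$ is spanned by generators. For each $b=1,\dots,r-1$ apply Lemma 7 to the inclusion of this $Y$, with slope $\gamma_r/n$ and, for $y\ne0$,
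$$
\nu_k(y)=\begin{cases}h_r+k\gamma_r/n,&k\le b,\\ \max\{\mu_b(y),h_{r+1}\}+(k-b)\gamma_r/n,&b<k\le r,\\ \infty,&k>r.\end{cases}
$$
The new generators are the vectors $u(e)$, where $e$ runs over the generators in $Y$. They get life $r$ and are called *lower* or *upper* according to the zone. The final module is $X_n$.

**Lemma 8.** *The following hold throughout Step 2 and in $X_n$.*

(i) *The module $\{\mu_k<\infty\}$ is spanned by the generators of life at least $k$. The module $\{\mu_k<0\}$ is spanned by the $w_j$ with $c_j\ge k$ and the lower generators of life at least $k$. In particular, later extensions do not change the modules $Y$.*

(ii) *If $k>c_i$ and $\mu_k(x)<0$, then $\mu_k(x)<-i$.*

(iii) *For a given zone, given $b<r$ and $y\in Y$, no $\mu_k(y)$ lies in $[h,h_{r+1})$, and $\mu_b(u(y))<h_{r+1}$. If $\mu_b(y)\ge h$, then*
$$\mu_r(v(y))<\mu_b(y)+\gamma_r\le\mu_{b+1}(y).$$

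(iv) *For each $k$ there is a projection $\kappa_k$ onto $X_{n-1}$ with $\mu_k(\kappa_kx)\le\mu_k(x)$ and $\ell(\kappa_kx)\le\ell(x)+1$.*

**Proof.** We argue by induction along the construction. After Step 1, assertions (i) and (ii) follow from (1), and all finite values lie in $(-M,0)\cup[1,\infty)$.

The values added for the index $r$ exceed $h_r$. So if $[h,h+1)$ contains no value when we start a zone, then $[h,h_{r+1})$ contains none when we reach $r$. Together with the formula for $\nu_k$, this gives (iii).

In the lower zone every $y\ne0$ has $\mu_b(y)\ge h$. Since $u(y)=y-v(y)$, (iii) yields
$$\mu_r(v(y)),\ \mu_r(u(y))\le\mu_{r+1}(y)<0.\tag{2}$$
Thus the lower zone adds only negative values and $\infty$, and $[0,1)$ still contains no value when we start the upper zone.

For $k\le r$ the vectors $u(y)$ have finite degree $\mu_k$, which is negative in the lower zone. For $y\neq0$ we have $\mu_k(x+u(y))\ge\nu_k(y)$. This is $\infty$ if $k>r$, and it is positive in the upper zone. Hence (i) is preserved, and (ii) is preserved by (2).

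For (iv), compose the projections along $u(Y)$ if $k\le b$, and along $v(Y)$ if $k>b$. None of them increases $\mu_k$. Those of Step 2 send $x+u(y)$ to $x$ or to $x+y$, so they do not increase length. Those of Step 1 together send $x+\sum a_jw_j$ to $x+\sum_{c_j<k}a_jx_j$. □

The next lemma shows that the degrees of $w_i$ and $x_i-w_i$ single out the line $Rx_i$.

**Lemma 9.** *Let $c=c_i$ and $p\le c$. Suppose that $y\in X_n$ satisfies $\mu_p(y)<0$ and $\mu_{c+1}(y)<\infty$, and let $a\in R$ be its coordinate at $w_i$.*

(i) *If $\mu_l(y)<\mu_l(w_i)$ for some $l\le c$, then $a=0$.*

(ii) *If $\mu_p(y)<-i+\eta$, $x\in X_{n-1}$ and $\mu_{c+1}(x-y)<c+(i+1)\eta$, then $x=ax_i$.*

**Proof.** By Lemma 8(i) and (ii), $y=\sum_{p\le c_j\le c}a_jw_j+y'$, where $a_i=a$ and $\mu_{c+1}(y')<-i$. Removing $y'$ preserves all the hypotheses, so assume $y'=0$. Then (i) follows from (1).

In (ii), the first inequality and (1) give $a_j=0$ for $j<i$. The remaining indices have $c_j=c$. The second inequality then gives $a_j=0$ for $j>i$. Since $c+(i+1)\eta\le c+1$, it also gives $x-ax_i=0$. □

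We next pass from modules to finite-dimensional subspaces of a Hilbert space. In $\bigcup_nX_n$, let $X^-$ be the span of the monomials $z^je_i$ with $j<0$ and $i\le m$. Let $V$ be the span of all other monomials, and let $\Pi$ be the projection onto $V$ along $X^-$. Declare the monomials in $V$ orthonormal, and let $(H,\|\cdot\|)$ be the completion.

For $a\in R$ put $S_ax=\Pi(ax)$. Then $S=S_z$ extends to an isometry of $H$, and $S_{z^j}=S^j$, $S_{z^{-j}}=S^{*j}$ for $j\ge0$. The operator $I-SS^*$ is the orthogonal projection onto the span of $e_1,\dots,e_m$.

A *time* is a pair $(n,\theta)$, where $\theta$ is a finite value of one of the degrees of stage $n$. We order the times lexicographically and number them $t=1,2,\dots$. Let $t_n$ be the last time of stage $n$, and for $n\geq2$ let $t_n'$ be its last time with $\theta<0$. Put $t_0=0$ and $W(k,0)=0$. Inductively, at stage $n$ put
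$$O^k=W(k,t_{n-1})+X^-,$$
and for $t=(n,\theta)$ define
$$W(k,t)=\{x\in V:\ \ell(x)\le n^2-k,\ \ x\in O^k+\{\mu_k\le\theta\}\}\qquad(k\le n).$$
For $k>n$ put $W(k,t)=0$. We write $L_n^k=W(k,t_n)$, and $\pi_{k,t}$ for the orthogonal projection onto $W(k,t)$.

The spaces $W(k,t)$ are finite-dimensional. They increase in $t$ and decrease in $k$, and for each $k$ their union is $V$. By Lemma 8(i), $L_n^k$ is spanned by those monomials $z^je\in V$ for which $|j|\le n^2-k$ and $e$ has life at least $k$ at stage $n$. It follows that $z^{\pm1}O^{k+1}\subset O^k$ for $k<n$. Hence, for all $k$ and $t$,
$$SW(k+1,t)\subset W(k,t),\qquad S^*W(k+1,t)\subset W(k,t).\tag{3}$$

For a linear map $A$ from a space containing $W(q,t)$ into $H$, put
$$\delta_t^{q,p}(A)=\big\|(I-\pi_{p,t})A|_{W(q,t)}\big\|.$$

In the next two lemmas $K_n$ denotes a constant depending only on $n$ and $m$. At each stage only finitely many values of the parameters occur, so by (P) it suffices to prove the corresponding statements about kernels.

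**Lemma 10.** *Let $\varphi\colon\mathbb N\to\mathbb N$ be strictly increasing with $q=\varphi(1)\ge2$, and let $p>q$. Put $b=\varphi(p)$, $r=\varphi(b+1)$ and $N=r+2$, and let $n\ge\varphi(N)$. For a linear map $A\colon L_n^1\to L_n^1$ put*
$$\Delta(A)=\max\{\delta_t^{\varphi(k),k}(A):k\le N,\ t_{n-1}\le t\le t_n\}.$$
*Then*

(i) $\min\{\delta^{q,p}_{t_{n-1}}(A-S_a):\ell(a)<q\}\le K_n\Delta(A)$;

(ii) $\delta^{q,p}_{t_{n-1}}(A)\le K_n\big(\Delta(A)+\delta_{t_n}^{q,N}(A)\big)$.

**Proof.** Assume $\Delta(A)=0$, and put $c=r+1$. Congruences below are modulo $O^p$.

Let $c_i=c$ and $z^jx_i\in L_{n-1}^q$. Then $x=A(z^jx_i)\in L^1_{n-1}$. Put $y=A(z^jw_i)$. The vectors $z^jw_i$ and $z^j(x_i-w_i)$ lie in $V$ and have length at most $(n-1)^2$. Moreover,
$$\mu_b(w_i)<-i+\eta,\qquad\mu_{\varphi(c+1)}(x_i-w_i)<c+(i+1)\eta.$$
So $y=o_1+y_1$ and $x-y=o_2+y_2$, where $o_1,o_2\in O^p$, $\mu_p(y_1)<-i+\eta$ and $\mu_{c+1}(y_2)<c+(i+1)\eta$. Lemma 9(ii) applies to $x-o_1-o_2$ and $y_1$. It gives
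$$A(z^jx_i)\equiv a'x_i,\quad\text{where $a'$ is the coordinate of $A(z^jw_i)$ at $w_i$}.\tag{4}$$

(i) Choose two upper generators $f\ne f'$ of stage $n-1$ with life $q$. No monomial $z^jf$ or $z^jf'$ occurs in an element of $O^p$. Put $J=(n-1)^2-q$. By (4), $A(z^jf)\equiv\psi_jf$ for $|j|\le J$, with $\psi_j\in R$.

Let $z^je\in L^q_{n-1}$ be a monomial with $e\ne f$. Apply (4) to $e$ and to $f+e$, and compare the coordinates at $f$. We obtain $A(z^je)\equiv\psi_je$. Applying (4) to $f+zf'$ now gives $\psi_{j+1}=z\psi_j$. Hence $\psi_j=z^ja$ for a single $a\in R$.

Since $A(z^{\pm J}f)\in L_{n-1}^1$, both $z^Ja$ and $z^{-J}a$ have length at most $(n-1)^2-1$. Thus $\ell(a)<q$. Finally, $A-S_a$ maps $L_{n-1}^q$ into $O^p\cap V=L^p_{n-1}$.

(ii) Assume in addition that $AL_n^q\subset L_n^{c+1}$. Choose $i$ with $(x_i,c_i)=(f,c)$. Then $w_i$ belongs to the module $Y$ of the lower zone with index $r$. Write $w_i=u(w_i)+v(w_i)$, using the extension with indices $b,r$. Both summands lie in $L_n^q$, so their images under $A$ have finite degree $\mu_{c+1}$. By Lemma 8(iii),
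$$\mu_b(u(w_i))<-M<\mu_p(w_i),\qquad\mu_r(v(w_i))<\mu_{b+1}(w_i).$$
Therefore $Au(w_i)$ is congruent to a vector with $\mu_p<\mu_p(w_i)$, and $Av(w_i)$ to a vector with $\mu_{b+1}<\mu_{b+1}(w_i)$. By Lemma 9(i), neither has a nonzero coordinate at $w_i$. Now (4) gives $Af\equiv0$, that is, $a=0$. □

Put $(t^-,t^+)=(t_{n-1},t_n')$ for the lower zone and $(t^-,t^+)=(t_n',t_n)$ for the upper zone.

**Lemma 11.** *Fix a zone and numbers $k\le b<r<n-1$, and let $Z=W(r+1,t^+)$. There are a time $\tau\in[t^-,t^+]$ and a linear map $U\colon Z\to W(r,t^+)\cap W(b,\tau)$ with $\|U\|\le K_n$ such that, for $y\in Z$,*

(i) $\|y-Uy\|\le K_n\operatorname{dist}(y,W(b+1,t^-))$;

(ii) $\operatorname{dist}(y-Uy,W(r,t-1))\le K_n\operatorname{dist}(y,W(b+1,t))$ *for* $t^-<t\le t^+$;

(iii) $\operatorname{dist}(y,W(k,t^-))\le K_n\operatorname{dist}(y,W(k,\tau))$.

**Proof.** Let $Y,u,v$ belong to the given zone and the indices $b,r$. Let $\tau$ be the last time of stage $n$ with value below $h_{r+1}$. We first note:

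$(*)$ If $y\in Z$ and $y=o+y'$, where $o\in X_{n-1}$ and $\mu_l(y')<h'$ for some $l\le r+1$, then $y'\in Y$.

Indeed, $y=o_1+y_1$ with $o_1\in X_{n-1}$ and $y_1\in Y$, so $y'-y_1\in X_{n-1}$. In the upper zone $X_{n-1}\subset Y$. In the lower zone $\mu_l(y'-y_1)<0$, which forces $y'=y_1$.

If $y\in Z\cap W(k,\tau)$, then $y=o+y'$ with $o\in O^k$ and $\mu_k(y')<h_{r+1}$. By $(*)$ and Lemma 8(iii), $\mu_k(y')<h$. So $y\in W(k,t^-)$, which proves (iii).

Choose a basis of $Z$ containing a basis of every $Z\cap W(b,t)$. For a basis vector $y\in W(b,t^-)$ put $Uy=y$. This gives (i).

For any other basis vector $y$, let $(n,\theta_y)$ be the first time $t$ with $y\in W(b,t)$. Write $y=o+y'$ with $o\in O^b$ and $\mu_b(y')=\theta_y\ge h$. If $\theta_y\ge b$, we can take $o=0$. If $\theta_y<b$, then $\mu_b(\kappa_by-o)<b$ by Lemma 8(iv), so $o=\kappa_by$. In both cases $\ell(y')\le n^2-r$, and $y'\in Y$ by $(*)$. Put
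$$Uy=y-\Pi v(y')=\Pi o+u(y').$$
By Lemma 8(iii), $Uy\in W(b,\tau)$ and $\mu_r(v(y'))<\theta_y+\gamma_r\le\mu_{b+1}(y')<h'$. In particular $y-Uy$ and $Uy$ lie in $W(r,t^+)$.

For (ii), let $x\in Z\cap W(b+1,t)$, where $t=(n,\theta)$. By $(*)$ and the slope inequality on $Y$, we have $x\in O^b+\{\mu_b\le\theta-\gamma_r\}$. So $x$ is a combination of basis vectors $y$ which either lie in $W(b,t^-)$ or have $\theta_y+\gamma_r\le\theta$. For each of these, $y-Uy\in W(r,t-1)$. □

We can now define the space. Enlarge the constants so that $(K_n)$ increases and $K_n\ge\max\{2,\dim L_n^1\}$. Put
$$\lambda_1=2,\qquad\lambda_{t+1}=(K_n\lambda_t)^{tK_n},\quad\text{where $n$ is the stage of $t+1$},$$
$$|x|_k^2=\sum_{t\ge1}\lambda_t^{2k}\operatorname{dist}(x,W(k,t-1))^2,\qquad E=\{x\in H:|x|_k<\infty\text{ for all }k\}.$$
These are increasing Hilbert norms with $\|x\|\le|x|_1$, and $E$ is a Fréchet space containing $V$. For $x\in E$ we have
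$$\operatorname{dist}(x,W(k,t))\le\lambda_{t+1}^{-1}|x|_k,\tag{5}$$
$$|y|_k\le|x|_k+2\lambda_t^k\|x-y\|\qquad(y\in W(k,t)),\tag{6}$$
$$|x-y|_k\le2\lambda_t^k\|x-y\|+\lambda_{t+1}^{-1}|x|_{k+1}\qquad(y\in W(k+1,t)).\tag{7}$$
The first inequality is immediate. For the other two, split the defining sum after its $t$-th term.

**Lemma 12.** *The space $E$ is nuclear and $\|\cdot\|$ is a dominating norm on it. The operators $S$ and $S^*$ act continuously on $E$.*

**Proof.** By (5) and (7), for $q>k$ and all large $t$,
$$|x-\pi_{q,t}x|_k\le\lambda_{t+1}^{-1/2}|x|_q.\tag{8}$$
Since $\sum_t\lambda_{t+1}^{-1/2}\dim W(k+1,t+1)<\infty$, the linking maps between the local Hilbert spaces have summable approximation numbers. Hence $E$ is nuclear. Next,
$$|x|_k^2\le\|x\|\sum_t\lambda_t^{2k}\operatorname{dist}(x,W(k,t-1))\le\|x\|\,|x|_{2k+1}\sum_t\lambda_t^{-1}.$$
Finally, (3) gives $|Sx|_k\le|x|_{k+1}$ and $|S^*x|_k\le|x|_{k+1}$. □

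Let $t=t(n)$ be times with $t_{n-1}\le t\le t_n$. A quantity depending on $n$ is *small at $t$* if, for some $\varepsilon>0$, it is at most $\lambda_{t+1}^{-\varepsilon}$ for all large $n$. It is *moderate at $t$* if, for every $\varepsilon>0$, it is at most $\lambda_{t+1}^{\varepsilon}$ for all large $n$. A small quantity times a moderate one is small. A quantity that is small at $t$ is also small at earlier times. For fixed $C$, the number $(K_n\lambda_t)^{CK_n}$ is moderate at $t$.

A *modulus* of $T\in L(E)$ is a strictly increasing $\varphi\colon\mathbb N\to\mathbb N$ with $\varphi(1)\ge2$ such that $|Tx|_k\le C_k|x|_{\varphi(k)}$ for suitable constants $C_k$. By (6) with $x=0$, the norm $|Ty|_k$ is moderate at $t$ on the $\|\cdot\|$-unit ball of $W(\varphi(k),t)$. By (5),
$$\delta_t^{\varphi(k),k}(T)\le\lambda_{t+1}^{-1/2}\quad\text{for all large }t.\tag{9}$$
Let $T'$ be a second operator, with modulus $\varphi'$, and let $p,q\ge\varphi(\varphi'(1)+1)$. Applying (7) with $k=\varphi'(1)$ to $Tx$ and $\pi_{p,t}Tx$, we obtain
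$$\delta_t^{q,p}(T)\text{ is small at }t\ \Longrightarrow\ \big\|T'(I-\pi_{p,t})T|_{W(q,t)}\big\|\text{ is small at }t.\tag{10}$$

Let $\mathcal J$ consist of those $T\in L(E)$ for which there is $q$ such that, for every $p$, the quantity $\delta_{t_n}^{q,p}(T)$ is small at $t_n$. Any larger $q$ then works too.

**Lemma 13.** *The set $\mathcal J$ is a two-sided ideal containing the compact operators. For every $T\in L(E)$ there is a unique $a=\sigma(T)\in R$ with $T-S_a\in\mathcal J$, and $\sigma$ is a unital homomorphism onto $R$. Moreover, $E$ fails the bounded approximation property.*

**Proof.** Clearly $\mathcal J$ is a vector space. A compact $T$ satisfies $|Tx|_p\le C_p|x|_q$ for one $q$ and all $p$, so it lies in $\mathcal J$ by (5) and (6). For products, put $t=t_n$ and write
$$T'T=T'\pi_{p',t}T+T'(I-\pi_{p',t})T.$$
If $T\in\mathcal J$, fix a large $q$ and, given $p$, take a large $p'\ge\varphi'(p)$. If $T'\in\mathcal J$, fix a large $p'$ and take $q=\varphi(p')$. In both cases (9) and (10) show that $\delta_t^{q,p}$ is small for each summand.

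Let $T$ have modulus $\varphi$ and put $q=\varphi(1)$. For large $n$ choose a generator $f_n$ of life $q$ at stage $n$, and put
$$a_n=a_n(T)=\sum_{|j|<q}\langle Tf_n,z^jf_n\rangle z^j.$$
Fix $p>q$ and apply Lemma 10(i) to $A=\pi_{1,t_n}T|_{L_n^1}$. By (9), both $\Delta(A)$ and the norm of $T-A$ on $L_{n-1}^q$ are small at $t_{n-1}$. So $\delta_{t_{n-1}}^{q,p}(T-S_a)$ is small for some $a$, depending on $n$, with $\ell(a)<q$. The vectors $z^jf_{n-1}$ are orthogonal to $L_{n-1}^p$, so the coefficients of $a-a_{n-1}$ are small. Shifting the index, we conclude that
$$\delta_{t_n}^{q,p}(T-S_{a_n})\text{ is small at $t_n$ for every }p.\tag{11}$$

Now let $A'=\pi_{1,t_n}(T-S_{a_n})|_{L_n^1}$. Since $\varphi(k)\ge k+q-1$, (3) gives $\Delta(A')=\Delta(A)$. By (11) and Lemma 10(ii), $\delta_{t_{n-1}}^{q,p}(A')$ is small at $t_{n-1}$. Evaluating at $f_{n-1}$, we see that the coefficients of $a_{n-1}-a_n$ are small at $t_{n-1}$. Hence $a_n$ converges to some $a\in R$ with $\ell(a)<q$, and $a_n-a$ is small at $t_n$. By (11), $T-S_a\in\mathcal J$.

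If $f$ is a generator of life $q'\geq 2$ at a sufficiently late stage $n$, then $f\in L_n^{q'}$ and $S_af=af$ is orthogonal to $L_n^{q'+1}$. So $S_a\in\mathcal J$ only for $a=0$, which proves uniqueness. The operators $S_aS_{a'}-S_{aa'}$ have finite rank, so $\sigma$ is multiplicative.

All these estimates depend only on $\varphi$ and the constants $C_k$. Thus $a_n(T)\to\sigma(T)$ uniformly on an equicontinuous set of operators. Suppose that an equicontinuous net $(T_\alpha)$ of finite rank operators tends pointwise to $I$. Then $a_n(T_\alpha)\to0$ as $n\to\infty$, uniformly in $\alpha$, whereas $\lim_\alpha a_n(T_\alpha)=1$ for each $n$. This is impossible. □

It remains to exclude projections of infinite rank from $\mathcal J$. Let $P$ be a projection with modulus $\varphi$, and let $q\ge\varphi(\varphi(1)+1)$. Denote by $d(t)$ the largest dimension of a subspace of $W(q,t)$ on which $\|Px\|>\|x\|/2$ for $x\ne0$.

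**Lemma 14.** *Fix a zone. Let $k\ge q$, $b=\varphi(k)$ and $r=\varphi(b+1)$. If $\delta_{t^+}^{q,r+1}(P)$ is small at $t^+$, then $\delta_{t^-}^{q,k}(P)$ is small at $t^-$, and $d(t^+)\le d(t^-)$ for large $n$.*

**Proof.** Let $Z,U,\tau$ be as in Lemma 11. Consider $A=\pi_{r+1,t^+}P$ as an operator on $W(q,t^+)$. Its norm is moderate at $t^+$, and $D=A^2-A$ is small at $t^+$ by (10). Using the binomial series, put
$$Q=\tfrac12\big(I+(2A-I)(I+4D)^{-1/2}\big).$$
Since $(2A-I)^2=I+4D$, the operator $Q$ is idempotent. The difference $Q-A$ is small at $t^+$ and has $A$ as a factor. Hence the range $G$ of $Q$ lies in $Z$, and $P-Q$ is small at $t^+$ on $W(q,t^+)$. A subspace as in the definition of $d(t^+)$ meets $\ker Q$ trivially, so $d(t^+)\le\dim G$. By (6), there is $C$ independent of $n$ such that, for large $n$,
$$|Qx|_k\le C|x|_b,\qquad|Qx|_{b+1}\le C|x|_r\qquad(x\in W(q,t^+)).$$

Lemma 11(i), (ii) and (5) give
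$$|y-Uy|_r\le2K_n\sum_{t\ge t^-}\lambda_t^r\lambda_{t+1}^{-1}\,|y|_{b+1}\qquad(y\in Z),$$
and the factor in front of $|y|_{b+1}$ tends to $0$. Put $\Gamma=QU|_G\colon G\to G$. For large $n$ and $x\in G$ we get
$$|x-\Gamma x|_{b+1}=|Q(x-Ux)|_{b+1}\le\tfrac12|x|_{b+1},$$
$$|\Gamma x|_k\le C|Ux|_b\le\Lambda\|x\|,\qquad\Lambda=2CK_n\lambda_\tau^b.$$

By the first inequality, every eigenvalue of $\Gamma$ has modulus at least $1/2$. With $g=\dim G\le K_n$, this gives $|\det\Gamma|\ge2^{-g}$. By the second inequality, $\|\Gamma\|\le\Lambda$. The product of the singular values of $\Gamma$ equals $|\det\Gamma|$, so $\|\Gamma^{-1}\|\le2^g\Lambda^{g-1}$. Consequently
$$|x|_k\le(2\Lambda)^g\|x\|\qquad(x\in G),$$
and $(2\Lambda)^g$ is moderate at $\tau$. By (5) and Lemma 11(iii), the operator $I-\pi_{k,t^-}$ is small at $\tau$ on $G$.

On the unit ball of $W(q,t^-)$, the norm $\|Px\|$ is moderate at $t^-$, and $Px$ differs by a small vector from $Qx\in G$. Hence $\delta_{t^-}^{q,k}(P)$ is small at $t^-$.

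Finally, let $x\in G$ be a unit vector and put $y=\pi_{k,t^-}x$. By (7) at the time $\tau$, the norm $|x-y|_{\varphi(1)}$ is small. Hence so is $\|Px-Py\|$. Since $\|Px-x\|=\|Px-Qx\|$ and $\|x-y\|$ are small too, $\|Py-y\|\to0$ uniformly in $x$. Thus $\pi_{k,t^-}G$ is a $g$-dimensional subspace of $W(q,t^-)$ which shows that $d(t^-)\ge g$. □

**Proof of Theorem 4.** By Lemma 12 and Theorem 2, we may identify $E$ with a closed subspace of $s$ so that $\|\cdot\|$ becomes the $\ell_2$-norm. We have $S^*S=I$, and $I-SS^*$ is a projection of rank $m$ on $E$. This proves (1). Assertions (2) and (4) are contained in Lemma 13.

Let $P\in L(E)$ be a projection. The only idempotents of $R$ are $0$ and $1$. Replacing $P$ by $I-P$ if necessary, we may assume that $P\in\mathcal J$. Choose $q\ge\varphi(\varphi(1)+1)$ as in the definition of $\mathcal J$.

Apply Lemma 14 to the upper zone with $k=\varphi(\varphi(q)+1)+1$. Its conclusion is the hypothesis of the same lemma for the lower zone with $k=q$. Therefore
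$$d(t_n)\le d(t_n')\le d(t_{n-1})$$
for large $n$, and the sequence $(d(t_n))$ is bounded.

If $F\subset PE$ is finite-dimensional, then (8) shows that $\pi_{q,t}x\to x$ and $P\pi_{q,t}x\to x$ in $H$, uniformly on the unit sphere of $F$. So $d(t)\ge\dim F$ for large $t$. Hence $PE$ is finite-dimensional, which proves (3). □

## 4. The Schroeder–Bernstein problem

We now determine the isomorphism types of the complemented subspaces of $E$ for arbitrary $m$. An operator $T$ is *Fredholm* if its kernel has finite dimension and its range is closed and of finite codimension. Its *index* is the difference of these two numbers, and the index is additive under composition.

**Theorem 15.** *Let $E$ be the space constructed above. The index of every Fredholm operator on $E$ is a multiple of $m$. Consequently, $E\times\mathbb C^j\cong E$ if and only if $m$ divides $j$.*

**Proof.** Let $T$ be Fredholm. Choose $T'\in L(E)$ such that $I-T'T$ projects onto the kernel of $T$ and $I-TT'$ projects onto a complement of its range. Then $\sigma(T)\sigma(T')=1$, so $\sigma(T)=cz^i$ with $c\neq0$ and $i\in\mathbb Z$. The operator $S_{z^{-i}}$ has index $im$. Replacing $T$ by $c^{-1}S_{z^{-i}}T$, we see that it suffices to prove that $\sigma(T)=1$ implies $\operatorname{ind}T=0$.

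In this case $T,T'\in I+\mathcal J$. The finite rank operator $F=TT'-T'T$ has trace $\operatorname{ind}T$. Write $Fx=\sum_l\xi_l(x)y_l$ as a finite sum with $\xi_l\in E'$. Fix a large $q$ and put $\pi_n=\pi_{q,t_n}$.

Both $\delta_{t_n}^{q,q}(T)$ and $\delta_{t_n}^{q,q}(T')$ are small at $t_n$. By (10), the operator $\pi_nF$ on $L_n^q$ differs by a small operator from the commutator of $\pi_nT$ and $\pi_nT'$. That commutator has trace zero, and $\dim L_n^q$ is moderate. Hence
$$\sum_l\xi_l(\pi_ny_l)=\operatorname{tr}\big(\pi_nF|_{L_n^q}\big)\longrightarrow0.$$
By (8), the left side tends to $\sum_l\xi_l(y_l)=\operatorname{tr}F$. So the index is zero.

An isomorphism $E\times\mathbb C^j\to E$ restricts to a Fredholm operator on $E$ of index $-j$, so $m$ divides $j$. The converse follows from Theorem 4(1). □

This solves Problem (B).

**Corollary 16.** *For every $m\ge2$ there are pairwise non-isomorphic closed subspaces $E_0,\dots,E_{m-1}$ of $s$ such that*

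(i) *each of them is isomorphic to a complemented subspace of each of the others;*

(ii) *their $m$-th Cartesian powers are isomorphic;*

(iii) *every infinite-dimensional complemented subspace of any of them is isomorphic to exactly one of them.*

**Proof.** Let $E_j$ be a closed subspace of $E$ of codimension $m-j$. Then
$$E_j\cong E_j\times\mathbb C^m\cong E\times\mathbb C^j,$$
because $S^{m}E$-type shifts are not needed: by Theorem 4(1), $E\cong SE\times\mathbb C^m$, and $E_j\cong SE\times\mathbb C^j$ since closed subspaces of equal finite codimension are isomorphic. More generally, a closed subspace of $E$ of codimension $l$ is isomorphic to $E\times\mathbb C^j$ whenever $j\ge0$ and $j\equiv-l\pmod m$.

If $E_i\cong E_j$, then $E\cong E\times\mathbb C^{m-i+j}$, so $i=j$ by Theorem 15. Each $E_i$ has closed subspaces of every finite codimension, which gives (i). Also $E_j^m\cong E^m\times\mathbb C^{jm}\cong E^m$, which gives (ii). Finally, (iii) follows from Theorem 4(3). □

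## References

[1] C. Bessaga, A. Pełczyński, *On a class of $B_0$-spaces*, Bull. Acad. Polon. Sci. Cl. III 5 (1957), 375–377.

[2] T. Ciaś, *Characterization of commutative algebras embedded into the algebra of smooth operators*, Bull. London Math. Soc. 49 (2017). Statement numbers refer to the arXiv version of March 2021.

[3] A. L. S. Corner, *On endomorphism rings of primary abelian groups*, Quart. J. Math. Oxford (2) 20 (1969), 277–296.

[4] J. C. Díaz, *On non-primary Fréchet Schwartz spaces*, Studia Math. 126 (1997), 291–307.

[5] A. K. Dronov, V. M. Kaplitskii, *On the existence of a basis in a complemented subspace of a nuclear Köthe space from class $(d_1)$*, Sb. Math. 209 (2018), 1463–1481.

[6] E. Dubinsky, *Nuclear Fréchet spaces without the bounded approximation property*, Studia Math. 71 (1981), 85–105.

[7] W. T. Gowers, *A solution to the Schroeder–Bernstein problem for Banach spaces*, Bull. London Math. Soc. 28 (1996), 297–304.

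[8] W. T. Gowers, B. Maurey, *Banach spaces with small spaces of operators*, Math. Ann. 307 (1997), 543–568.

[9] R. Meise, D. Vogt, *Introduction to Functional Analysis*, Oxford University Press, 1997.

[10] B. S. Mityagin, N. M. Zobin, *Contre-exemple à l'existence d'une base dans un espace de Fréchet nucléaire*, C. R. Acad. Sci. Paris Sér. A 279 (1974), 255–256, 325–327.

[11] A. Pełczyński, *Projections in certain Banach spaces*, Studia Math. 19 (1960), 209–228.

[12] D. Vogt, *An example of a nuclear Fréchet space without the bounded approximation property*, Math. Z. 182 (1983), 265–267.

[13] D. Vogt, *Exposé on a paper of Dronov and Kaplitskii*, arXiv:2003.01072.
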